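\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title{The Wiretap Channel with Feedback:\\ A Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai, El Gamal and Poor showed that noisy feedback from a full-duplex destination raises the secrecy capacity of a modulo-additive wiretap channel to the capacity of its main channel. Their proof rests on the channel coding theorem and on the converse for channels with feedback. In this work, a short self-contained proof is given which needs neither. Feedback codes are compared directly with ordinary codes, by trying to add one codeword to a largest ordinary code and then counting messages. No random codebook, typical set or information inequality appears, and the only limit theorem used is the weak law of large numbers for coin tosses. The proof covers arbitrary alphabet sizes, correlated noises and stochastic encoders, and it also applies to the modulo-$\Lambda$ channel.
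\end{abstract}

\section{Introduction}\label{sec:intro}

Shannon~\cite{Shannon49} called a system perfectly secret if the wiretapper's observation is independent of the message. Wyner~\cite{Wyner75}, and then Csisz\'ar and K\"orner~\cite{CK78}, showed that channel noise can provide an asymptotic form of secrecy without a shared key, usually at a cost in rate. Maurer~\cite{Maurer93} and Ahlswede and Csisz\'ar~\cite{AC93} found that public discussion can reduce this cost. Lai, El Gamal and Poor~\cite{LEP08} removed the cost entirely for modulo-additive channels. Their destination transmits uniform symbols, which mask the wiretapper's observation and which the destination can subtract from its own. Their main theorem states that the secrecy capacity $C_s^f$ with such noisy feedback equals the capacity $C$ of the main channel. Later work on feedback and secrecy is reviewed in~\cite{BPS}.

We keep the masking scheme of~\cite{LEP08}, which is already as simple as one could wish. The substance of the theorem lies in the results quoted around it. When these are written out, the proof passes through the number $\max_{P_X}I(X;Y)$. Fano's inequality and the chain rule bound the rate of a feedback code by this number, and a random codebook with joint typicality decoding attains it.

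The theorem, however, only asserts that two kinds of code support the same rates, and we prove it by comparing them directly. A largest ordinary code cannot accept another codeword, so its output distributions must overlap those of every possible input. This includes inputs chosen with the help of feedback. Running many copies of a feedback code side by side and counting messages then shows that the ordinary code is large. This one argument replaces both quoted theorems. The simplification is thus in the complete proof: a reader who takes Shannon's feedback theorem~\cite{Shannon56} as given needs only the masking scheme.

The ingredients have a history. Maximal codes go back to Feinstein~\cite{Feinstein54}, and the gain from adding one codeword is the quantity studied by Barman and Fawzi~\cite{BF18}. Lemma~\ref{lem:overlap} below is an elementary relative of the link between coding with error $\epsilon$ and channel simulation with error $1-\epsilon$, established by Cao, Ramakrishnan, Berta and Tomamichel~\cite{CRBT24}. The marking step in our converse is the acceptance test of rejection sampling. Proofs that avoid single-letter formulas have been pursued for source-channel problems by Agarwal and Mitter~\cite{AM15}.

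The closest argument we know is Winter's proof of the feedback converse~\cite[Theorem~17]{Winter02}, in which parallel copies of a feedback code are run and each round is simulated over a noiseless link. Koetter, Effros and M\'edard~\cite{KEM11} stack copies in a similar way. Those proofs need an accurate simulation of the channel, which is itself a coding theorem. Our contribution is the observation that an arbitrarily small fixed overlap is enough, and that maximality supplies it at once.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:full} contains the proof, Section~\ref{sec:lattice} adapts it to the modulo-$\Lambda$ channel, and Section~\ref{sec:con} concludes.

\section{The Modulo-Additive Discrete Memoryless Channel}\label{sec:model}

We use the model of~\cite{LEP08}. Logarithms are to base $2$, and boldface letters denote vectors. Each of the alphabets $\mathcal X,\mathcal Y_0,\mathcal Y,\mathcal Z$ has the form $\{0,\dots,q-1\}$, and the four sizes may differ. At time $i$ the source sends $X(i)\in\mathcal X$, and the destination sends an integer $X_1(i)$ from an alphabet of its choice. The source, destination and wiretapper respectively receive
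\begin{align*}
Y_0(i)&=X(i)+X_1(i)+N_0(i) \pmod{|\mathcal Y_0|},\\
Y(i)&=X(i)+X_1(i)+N_1(i) \pmod{|\mathcal Y|},\\
Z(i)&=X(i)+X_1(i)+N_2(i) \pmod{|\mathcal Z|}.
\end{align*}
The noise triples are independent and identically distributed over time, with arbitrary dependence within a triple. We write $p$ for the distribution of $N_1(i)$.

In an $(M,n)$ \emph{feedback code}, the message $W$ is uniform on $\{1,\dots,M\}$. The source computes $X(i)$ from $W$, $Y_0^{i-1}$ and its private randomness. The destination computes $X_1(i)$ from $Y^{i-1}$ and its own private randomness. It finally estimates $W$ from $Y^n$ and that randomness; in particular, it remembers what it has sent, as the scheme of~\cite{LEP08} requires. The message, the two sources of private randomness and the noise are mutually independent.

\begin{define}
A secrecy rate $R\ge0$ is achievable if, for every $\epsilon>0$ and all large $n$, some $(\lceil2^{nR}\rceil,n)$ feedback code has average error probability at most $\epsilon$ and satisfies $\frac1nH(W|\mathbf Z)\ge R-\epsilon$. The secrecy capacity $C_s^f$ is the supremum of these rates.
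\end{define}

The \emph{main channel} is $S=X+N_1 \pmod{|\mathcal Y|}$, with no feedback and no wiretapper. On blocks of length $k$ its transition law is $P(\mathbf s|\mathbf x)=\prod_{j=1}^k p(s_j-x_j)$. An \emph{ordinary code} consists of codewords $\mathbf c_1,\dots,\mathbf c_L\in\mathcal X^k$, not necessarily distinct, and a decoder $d:\mathcal Y^k\to\{1,\dots,L\}$. Its average probability of success is
\begin{equation}\label{eq:success}
\frac1L\sum_{\mathbf s}P(\mathbf s|\mathbf c_{d(\mathbf s)}),
\end{equation}
which is at most $|\mathcal Y|^k/L$. Hence, for $0<\epsilon<1$, there is a largest size $L(k,\epsilon)\ge1$ of an ordinary code of length $k$ with average error probability at most $\epsilon$.

\begin{define}\label{def:C}
The capacity of the main channel is the supremum of its rates of reliable communication, that is,
\[
C=\inf_{0<\epsilon<1}\ \liminf_{k\to\infty}\ \frac1k\log L(k,\epsilon).
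\]
\end{define}

\section{The Wiretap Channel with Full-Duplex Feedback}\label{sec:full}

\subsection{Known Results}

The proof in~\cite{LEP08} draws on three results.
\begin{enumerate}
\item Every rate below $\max_{P_X}I(X;S)$ is achievable by ordinary codes~\cite{Shannon48}.
\item No higher rate is achievable, even with feedback~\cite{Shannon56}.
\item On a compact abelian group, adding an independent uniform element to a random variable gives a uniform result independent of that variable. This is the crypto lemma~\cite{Forney03}.
\end{enumerate}
We do not use the first two. The case of the third that we need takes one line and is proved in place.

\subsection{The Main Result}

The following lemma records the fact that a largest code has no room for another codeword.

\begin{lem}[Overlap Lemma]\label{lem:overlap}
Let $0<\epsilon<1$ and $L=L(k,\epsilon)$. There is a function $F:\mathcal Y^k\to[0,\infty)$ with $\sum_{\mathbf s}F(\mathbf s)\le L$ such that
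\begin{equation}\label{eq:overlap}
\sum_{\mathbf s}\min\{P(\mathbf s|\mathbf x),F(\mathbf s)\}>\epsilon
\qquad\text{for every }\mathbf x\in\mathcal X^k.
\end{equation}
\end{lem}

\begin{IEEEproof}
Take an ordinary code of size $L$ with error probability at most $\epsilon$, and put $F(\mathbf s)=P(\mathbf s|\mathbf c_{d(\mathbf s)})$. By \eqref{eq:success}, $(1-\epsilon)L\le\sum_{\mathbf s}F(\mathbf s)\le L$. Add a new message with codeword $\mathbf x$, and decode to it whenever $P(\mathbf s|\mathbf x)>F(\mathbf s)$. By maximality the enlarged code has error probability above $\epsilon$, so
\[
\sum_{\mathbf s}\max\{P(\mathbf s|\mathbf x),F(\mathbf s)\}<(1-\epsilon)(L+1).
\]
Since $\min\{a,b\}=a+b-\max\{a,b\}$, the sum in \eqref{eq:overlap} exceeds $1+(1-\epsilon)L-(1-\epsilon)(L+1)=\epsilon$.
\end{IEEEproof}

\begin{thm}[Lai, El Gamal and Poor~\cite{LEP08}]\label{thm:main}
For every discrete memoryless modulo-additive wiretap channel with noisy feedback,
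\[
C_s^f=C.
\]
\end{thm}

\begin{IEEEproof}

1. Converse.

Take an $(M,n)$ feedback code with error probability below $\eta$, where $0<\eta<1$. Fix the destination's randomness at a value for which the error probability is still below $\eta$. Then $X_1(i)$ is a function of $Y^{i-1}$. By induction, $Y^n$, and hence the destination's decision, is a function of the symbols
\[
S(i)=Y(i)-X_1(i)=X(i)+N_1(i),\qquad 1\le i\le n.
\]

Fix $0<\epsilon<1$, and take $L=L(k,\epsilon)$ and $F$ from Lemma~\ref{lem:overlap}. Run $k$ independent copies of the feedback code side by side, with messages $\mathbf W=(W_1,\dots,W_k)$. Let $\mathbf X_i\in\mathcal X^k$ and $\mathbf S_i\in\mathcal Y^k$ list the values of $X(i)$ and $S(i)$ in the $k$ copies. For the analysis only, use a fresh coin to \emph{mark} round $i$ with probability $\min\{1,F(\mathbf S_i)/P(\mathbf S_i|\mathbf X_i)\}$.

Condition on the messages, the sources' randomness, and all noise samples and coins before round $i$. These determine $\mathbf X_i$ and are independent of the noise in round $i$. The conditional probability that $\mathbf S_i=\mathbf s$ and round $i$ is marked is therefore
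\[
\min\{P(\mathbf s|\mathbf X_i),F(\mathbf s)\}.
\]
This is at most $F(\mathbf s)$, and by \eqref{eq:overlap} its sum over $\mathbf s$ exceeds $\epsilon$. Let $A$ be the event that all $n$ rounds are marked. Multiplying over the rounds gives $\Pr(A)\ge\epsilon^n$ and
\begin{equation}\label{eq:point}
\Pr\{A,\ \mathbf W=\mathbf w,\ \mathbf S_1=\mathbf s_1,\dots,\mathbf S_n=\mathbf s_n\}
\le M^{-k}\prod_{i=1}^nF(\mathbf s_i).
\end{equation}

Let $B$ be the event that at most $\eta k$ copies are decoded incorrectly. The outputs $\mathbf s_1,\dots,\mathbf s_n$ determine all $k$ decisions. At most $2^kM^{\eta k}$ vectors $\mathbf w$ differ from these decisions in at most $\eta k$ places (choose the places, then the entries). Summing \eqref{eq:point} over such $\mathbf w$, and then over the outputs, yields
\begin{equation}\label{eq:count}
\epsilon^n-\Pr(B^c)\ \le\ \Pr(A\cap B)\ \le\ 2^kM^{-(1-\eta)k}L^n.
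\end{equation}

Now let $k\to\infty$. The copies err independently, with a common probability below $\eta$, so $\Pr(B^c)\to0$ by the weak law of large numbers. The left side of \eqref{eq:count} thus tends to a positive constant. Taking logarithms and dividing by $nk$,
\[
\liminf_{k\to\infty}\frac1k\log L(k,\epsilon)\ \ge\ \frac{(1-\eta)\log M-1}{n}.
\]
Since $\epsilon$ was arbitrary, $C$ obeys the same lower bound. If $R$ is an achievable secrecy rate, it follows that $C\ge(1-\eta)R-1/n$ for every $\eta$ and all large $n$. Hence $R\le C$.

2. Achievability (the scheme of~\cite{LEP08}).

Rate $0$ is trivially achievable, so let $0<R<C$ and $0<\epsilon<1$. For large $n$ we have $L(n,\epsilon)\ge M=\lceil2^{nR}\rceil$. Keeping the $M$ most reliable messages of a largest code gives an ordinary code of size $M$ with error probability at most $\epsilon$.

The source sends $\mathbf c_W$. The destination sends $\mathbf X_1$, drawn uniformly from $\mathcal Z^n$, and applies the ordinary decoder to $\mathbf Y-\mathbf X_1=\mathbf c_W+\mathbf N_1\pmod{|\mathcal Y|}$. The error probability is unchanged. Given $W$ and $\mathbf N_2$, the vector $\mathbf Z$ is a fixed translate of $\mathbf X_1$ modulo $|\mathcal Z|$, and so it is uniform on $\mathcal Z^n$. Thus $\mathbf Z$ is independent of $W$, and $H(W|\mathbf Z)=\log M\ge nR$.
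\end{IEEEproof}

Three points deserve comment.
\begin{enumerate}
\item The event $A$ may be very unlikely. All that matters is that its lower bound $\epsilon^n$ does not depend on $k$. This is why no accurate simulation of the channel is needed.
\item As in~\cite{LEP08}, the scheme has $I(W;\mathbf Z)=0$ exactly, and the converse ignores secrecy. The theorem therefore holds under every secrecy criterion between Wyner's and Shannon's.
\item The converse never examines the source's encoder or the signal $Y_0$. It uses only that $N_1(i)$ is independent of the past, so correlation between $N_0$ and $N_1$ needs no separate treatment.
\end{enumerate}

\subsection{The Value of $C$ and the Binary Symmetric Channel}

The proof of Theorem~\ref{thm:main} is complete, and it did not require the value of $C$. For a reader who wants that value, or who defines capacity by Shannon's formula, we recover the formula with the help of the same lemma.

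\begin{prop}[Shannon~\cite{Shannon48}]
$C=\max_{P_X}I(X;S)=\max_{P_X}H(S)-H(N_1)$.
\end{prop}

\begin{IEEEproof}
Fix $P_X$ and $r<I(X;S)$. Let $\mathbf X$ have $k$ independent entries with law $P_X$, and let $Q$ be the law of the output $\mathbf S$. By the weak law, $P(\mathbf S|\mathbf X)\ge2^{kr}Q(\mathbf S)$ with probability tending to $1$. Averaging \eqref{eq:overlap} over $\mathbf X$ gives
\[
\epsilon<\mathbb E\min\Big\{1,\frac{F(\mathbf S)}{P(\mathbf S|\mathbf X)}\Big\}
\le o(1)+2^{-kr}\,\mathbb E\frac{F(\mathbf S)}{Q(\mathbf S)}
\le o(1)+2^{-kr}L(k,\epsilon),
\]
so $C\ge r$. Conversely, an ordinary code of size $L$ and error probability at most $\epsilon$ satisfies Fano's inequality $H(W|\mathbf S)\le1+\epsilon\log L$. Hence
\[
(1-\epsilon)\log L-1\le I(W;\mathbf S)=H(\mathbf S)-kH(N_1)\le k\big[\max_{P_X}H(S)-H(N_1)\big].
\]
Divide by $k$, and let $k\to\infty$ and then $\epsilon\to0$.
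\end{IEEEproof}

When $|\mathcal X|\ge|\mathcal Y|$, the output can be made uniform, and $C_s^f=\log|\mathcal Y|-H(N_1)$. For the binary symmetric channel this is $1-H(N_1)$, whatever the wiretapper's noise.

\section{The Modulo-$\Lambda$ Channel}\label{sec:lattice}

The continuous model of~\cite{LEP08} replaces every alphabet by the torus $\mathbb R^m/\Lambda$, where $\Lambda$ is a full-rank lattice. The noise $N_1$ is a nondegenerate white Gaussian vector reduced modulo $\Lambda$, and so it has a bounded density $p$. Read $P(\mathbf s|\mathbf x)$ and the probabilities of output values as densities, and sums over outputs as integrals. The torus has finite volume $V(\Lambda)$, so \eqref{eq:success} is at most $(V(\Lambda)\sup p)^k/L$ and $L(k,\epsilon)$ is finite.

The proofs of Lemma~\ref{lem:overlap} and Theorem~\ref{thm:main} now apply as written. The count in \eqref{eq:count} concerns messages rather than channel symbols, and the uniform law on the torus is invariant under translation. Thus $C_s^f=C$ here too. The value of this capacity is $\log V(\Lambda)-h(N_1)$, where $h$ denotes differential entropy~\cite{FTC00}.

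\section{Conclusion}\label{sec:con}

The secrecy capacity theorem of Lai, El Gamal and Poor has been derived from the definitions. Their masking scheme turns an ordinary code into a perfectly secret one. In the other direction, one lemma on maximal codes and one count show that a good feedback code forces the existence of ordinary codes of essentially the same rate. The second step uses no formula for capacity, which suggests trying it in other settings where such a formula is unavailable. It does not address the half-duplex and Gaussian problems raised in~\cite{LEP08}, where masking is no longer free.

\end{document}
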